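# All limits of the stiff problem: arbitrary thin layers in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Sun showed that a collapsing strip in the plane with constant diagonal conductivity has seven types of Mosco limit. We determine all limits for arbitrary measurable conductivities in every dimension $N\ge2$. For $N\ge3$ they are exactly the Markovian self-adjoint extensions of the Laplacian off the barrier. For $N=2$ they are exactly the extensions that satisfy a family of determinantal inequalities. For stratified layers we also give a necessary and sufficient condition for convergence and a bijective parametrization of the limits. This contains the theorem of Li and Sun.

## 1. Setting and results

Let $N=d+1\ge 2$, and write points as $(x,y)\in\mathbb R^d\times\mathbb R$. Put
$$H=L^2(\mathbb R^N),\quad O=\{y\ne0\},\quad S_\delta=\{|y|<\delta\},\quad V=H^1(O),\quad \mathbf D(u)=\int_O|\nabla u|^2 .$$
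Let $\Gamma=\mathbb R^d\times\{-,+\}$. For $u\in V$, let $\gamma_\delta u=(u(\cdot,-\delta),u(\cdot,\delta))\in L^2(\Gamma)$, and let $\gamma u=\gamma_0u$ be the pair of one-sided traces. The kernel of $\gamma$ is $V_0=H^1_0(O)$.

A *form* $\mathcal E$ is a nonnegative quadratic form, equal to $+\infty$ off its domain $\mathcal F$. We write $\mathcal E_1=\mathcal E+\|\cdot\|^2$. A form is *Markovian* if $\mathcal E(u^\#)\le\mathcal E(u)$, where $u^\#=(0\vee u)\wedge1$. Convergence $\mathcal E^n\to\mathcal E$ means Mosco convergence:

- **(M1)** If $u_n\rightharpoonup u$, then $\liminf\mathcal E^n(u_n)\ge\mathcal E(u)$.
- **(M2)** For each $u$ there are $u_n\to u$ with $\limsup\mathcal E^n(u_n)\le\mathcal E(u)$.

For closed forms this is equivalent to strong convergence of the semigroups.

A *layer form of width $\varepsilon$* is $\mathcal E^A(u)=\int A\nabla u\cdot\nabla u$ on $H^1(\mathbb R^N)$. Here $A$ is measurable and symmetric, $A=I$ outside $S_\varepsilon$, and $C^{-1}I\le A\le CI$ for some $C$ depending on $A$. A *thin-layer limit* is a limit of layer forms whose widths tend to $0$. No uniformity of $C$ is assumed. We omit the probabilists' factor $\frac12$.

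### 1.1 Previous results

The problem goes back to Sanchez-Palencia [SP]. Dimension one was treated by Lejay [Le] and by Li and Sun [LS1].

For $N=2$ and $A=\operatorname{diag}(a_\varepsilon,b_\varepsilon)$ constant in the layer, Li and Sun [LS2] assume that $\varepsilon a_\varepsilon$, $\varepsilon/b_\varepsilon$ and $a_\varepsilon b_\varepsilon$ converge. They obtain seven types of limit. Effective conditions for particular families of curved layers were derived by H. Li and Wang [LW] in two dimensions and by Geng [Ge] in three.

Exner and Khrabustovskyi [EK] realize interface conditions given by integral kernels. They use manifolds with attached passages, rather than conductivities in a Euclidean layer.

Camar-Eddine and Seppecher [CS] identify the Mosco closure of the scalar diffusion forms on a bounded domain of dimension at least three as a class of general Dirichlet forms. Their conductivities vary throughout the domain, and their theorem excludes the plane.

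Planar responses are known to satisfy determinantal inequalities [CdV, CIM, IM, Fo], and for finite networks these inequalities are sufficient [CIM]. Kwaśnicki and Mucha [KM] describe the Dirichlet-to-Neumann maps of stratified half-spaces by Krein strings.

To my knowledge, the set of all thin-layer limits has not been determined in any dimension $N\geq2$.

### 1.2 Arbitrary layers

A *barrier form* is a closed Markovian form on $H$ whose generator extends $\Delta|_{C_c^\infty(O)}$. No regularity is assumed. Lemma 4 shows that its domain lies in $V$.

For a barrier form, or a layer form of width less than $\delta$, define
$$\mathcal S_\delta(u)=\mathcal E_1(u)-\int_{|y|>\delta}(|\nabla u|^2+u^2),\qquad
B_\delta(f)=\inf_{u\in\mathcal F}\Big\{\mathcal S_\delta(u)+\frac1\delta\|\gamma_\delta u-f\|^2\Big\}. \tag{1}$$
Thus $B_\delta$ is the Robin response of the slab $S_\delta$ to an ambient temperature $f$. It is a bounded form on $L^2(\Gamma)$.

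For $N=2$, order $\Gamma$ cyclically: first the lower line from left to right, then the upper line from right to left. Call a bounded form $B$ on $L^2(\Gamma)$ *planar* if
$$\det\big[-B(\varphi_i,\psi_j)\big]_{i,j=1}^k\ge0 \tag{2}$$
for every $k$ and all nonnegative $\varphi_i,\psi_j\in L^2(\Gamma)$ supported in $I_i,J_j$ respectively. Here $I_1,\dots,I_k,J_k,\dots,J_1$ are any disjoint compact intervals in cyclic order. By continuity, it suffices to test smooth functions.

**Theorem 1.**

1. For $N\ge3$, the thin-layer limits are exactly the barrier forms.
2. For $N=2$, they are exactly the barrier forms for which $B_\delta$ is planar for every $\delta>0$. It is equivalent to require this along one sequence $\delta\to0$.
3. In all dimensions, every thin-layer limit is attained with scalar conductivities $A=\sigma I$.

For bounded interactions the criterion can be read directly from the form.

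**Corollary 2.** Let $B$ be a bounded Markovian form on $L^2(\Gamma)$. If $N\ge3$, the form $\mathbf D+B\circ\gamma$ on $V$ is a thin-layer limit. If $N=2$, it is one if and only if $B$ is planar.

For example, take
$$B(f)=\iint K(x,x')\,(f^+(x)-f^-(x'))^2\,dx\,dx',$$
with $K\ge0$ continuous, compactly supported and nonzero. For $N=2$, choose upper intervals $I_1<J_1$ and lower intervals $I_2<J_2$ within a product set on which $K>0$. Tested on their indicators, the matrix in (2) has zero diagonal and positive off-diagonal entries. So this barrier occurs in every dimension $N\geq3$, but never in the plane.

### 1.3 Stratified layers

Now let $A=\operatorname{diag}(a(y)I_d,b(y))$ in $S_\varepsilon$, with $a,b$ measurable. Define
$$t(y)=\int_{-\varepsilon}^y\Big(a+\frac1b\Big),\qquad T=t(\varepsilon),\qquad \theta(t(y))=\frac{a(y)b(y)}{1+a(y)b(y)} .$$
Then $a\,dy=\theta\,dt$ and $dy/b=(1-\theta)\,dt$. The *profile* of $A$ is $\omega(A)=(T,\theta,\theta(T-\cdot))$.

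Let $\mathfrak P$ be the set of triples $\omega=(T,\theta^-,\theta^+)$ such that:

- $T\in[0,\infty]$;
- $\theta^\pm:(0,T)\to[0,1]$ are measurable, taken modulo null sets;
- $\theta^+=\theta^-(T-\cdot)$ if $T<\infty$.

Extend $\theta^\pm$ by zero. Convergence in $\mathfrak P$ means convergence of $T$ together with weak\* convergence of $\theta^\pm$ in $L^\infty(0,\infty)$. The constraints are closed, so $\mathfrak P$ is compact and metrizable.

Given $\theta$ and $\lambda>0$, solve
$$\dot\Phi=\begin{pmatrix}0&1-\theta\\ \lambda\theta&0\end{pmatrix}\Phi,\qquad \Phi(0)=I,\qquad \Phi=\begin{pmatrix}\alpha&\beta\\ \eta&\zeta\end{pmatrix}. \tag{3}$$
Since $\det\Phi=1$, the ratio $\alpha/\beta$ is nonincreasing in $t$. Let $\Psi_\theta(\lambda)\in[0,\infty]$ be its limit as $t\to\infty$.

For $v=(v^-,v^+)\in\mathbb C^2$, define
$$q_\omega(\lambda;v)=\begin{cases}
\beta^{-1}\big(\alpha|v^-|^2-2\operatorname{Re}(v^-\overline{v^+})+\zeta|v^+|^2\big),&T<\infty,\ \beta>0,\\
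\lambda T|v^-|^2+\infty\cdot|v^+-v^-|^2,&T<\infty,\ \beta=0,\\
\Psi_{\theta^-}(\lambda)|v^-|^2+\Psi_{\theta^+}(\lambda)|v^+|^2,&T=\infty .
\end{cases}$$
Here $\infty\cdot0=0$, and $\alpha,\beta,\zeta$ are evaluated at time $T$ for $\theta=\theta^-$. Note that $\beta=0$ exactly when $\theta^-=1$ a.e. on $(0,T)$. Using the unitary Fourier transform in $x$, set
$$Q_\omega(f)=\int_{\mathbb R^d}q_\omega(|\xi|^2;\hat f(\xi))\,d\xi,\qquad \mathcal E_\omega=\mathbf D+Q_\omega\circ\gamma .$$

**Theorem 3.** Let $N\geq2$, and let $A_n$ be stratified layers as above, with widths tending to $0$. Then $\mathcal E^{A_n}$ converges if and only if $\omega(A_n)$ converges in $\mathfrak P$. If $\omega(A_n)\to\omega$, the limit is $\mathcal E_\omega$. The map $\omega\mapsto\mathcal E_\omega$ is injective, and every $\omega\in\mathfrak P$ occurs, even with $a_n=b_n$. In particular, every such sequence has a convergent subsequence.

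**Relation to [LS2].** For constant $a,b$, put $\mathsf C=\varepsilon a$, $\mathsf R=\varepsilon/b$ and $\mathsf M=\sqrt{ab}$. Then $T=2(\mathsf C+\mathsf R)$ and $\theta\equiv\mathsf M^2/(1+\mathsf M^2)$. The seven phases are the constant profiles. The value $T=0$ gives phase I (no barrier), and the others are as follows.

| | $\theta=0$ | $0<\theta<1$ | $\theta=1$ |
|---|---|---|---|
| $0<T<\infty$ | II (snapping out) | VI | IV (tangential diffusion) |
| $T=\infty$ | III ($\Psi=0$) | VII ($\Psi=\mathsf M\sqrt\lambda$) | V ($\Psi=\infty$) |

In phase VI, $\alpha=\zeta=\cosh(2\ell|\xi|)$ and $\beta=\sinh(2\ell|\xi|)/(\mathsf M|\xi|)$, with $\ell=\sqrt{\mathsf C\mathsf R}$. In the normalization of [LS2], the double integral in phase VII has coefficient $\mathsf M/(4\pi)$; the arXiv text prints $\mathsf M/(8\pi)$.

By Krein's theorem (Section 5), any two complete Bernstein functions occur as $\Psi_{\theta^\pm}$. For example, the two sides can carry stable jumps of different indices.

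## 2. Preliminaries

We use three standard facts.

**(F1)** For a closed form, define the resolvent $G$ by $Gg\in\mathcal F$ and $\mathcal E_1(Gg,v)=(g,v)$ for all $v\in\mathcal F$. It determines the form, and its range is dense in $\mathcal F$. Mosco convergence is equivalent to strong convergence of these resolvents, whether or not the domains are dense [Mo, §2.4].

Mosco convergence is therefore metrizable, and the set of thin-layer limits with scalar conductivities is closed. It suffices to check (M1) on subsequences of bounded energy, and (M2) on an $\mathcal E_1$-dense subset of $\mathcal F$.

**(F2)** For $u\in V$ and $0\le s,s'\le\delta$, the Cauchy–Schwarz inequality gives
$$\|\gamma_su-\gamma_{s'}u\|^2\le\delta\int_{S_\delta}|\nabla u|^2 .$$
Gradients of functions in $V$ are always taken in $O$.

**(F3)** Put $\tau_\varepsilon u(x,y)=u(x,y+\varepsilon\operatorname{sgn}y)$. A layer form of width $\varepsilon$ satisfies
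$$\mathcal E^A(u)=\mathbf D(\tau_\varepsilon u)+\int_{S_\varepsilon}A\nabla u\cdot\nabla u,\qquad \gamma\tau_\varepsilon u=\gamma_\varepsilon u .$$
The adjoint $\tau_\varepsilon^*$ moves the half-spaces apart and fills the gap with zero. It tends strongly to the identity as $\varepsilon\to0$. Hence, if $\varepsilon_n\to0$ and $u_n\rightharpoonup u$ in $H$ with bounded energies $\mathcal E^{A_n}(u_n)$, then $\tau_{\varepsilon_n}u_n\rightharpoonup u$ in $V$.

The next lemma is essentially known; compare [FOT, §3.3]. We include a proof.

**Lemma 4.** A barrier form satisfies $V_0\subset\mathcal F\subset V$. The difference $Q=\mathcal E-\mathbf D$ is nonnegative and Markovian on $\mathcal F$, and it vanishes on $V_0$.

*Proof.* For $u\in\mathcal F$ and $v\in C_c^\infty(O)$ we have $\mathcal E(u,v)=-(u,\Delta v)$. By closedness, $V_0\subset\mathcal F$ and $\mathcal E=\mathbf D$ on $V_0$.

The $\mathcal E_1$-orthogonal complement of $V_0$ consists of solutions of $\Delta h=h$ in $O$, which are smooth. Thus $\mathcal F\subset H^1_{\rm loc}(O)$, and $\mathcal E(u,v)=\int\nabla u\cdot\nabla v$ whenever $v\in H^1$ has compact support in $O$.

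Let $u\in\mathcal F$ be bounded, and let $\phi\in C_c^\infty(O)$ satisfy $0\le\phi\le1$. Then $u^2\in\mathcal F$ and
$$\int\phi|\nabla u|^2=\mathcal E(u,\phi u)-\tfrac12\mathcal E(u^2,\phi).$$
Let $P_t$ be the semigroup, and let $m_t$ be the symmetric measure with $(P_tf,g)=\iint f(z)g(z')\,dm_t$. From $\mathcal E(f,g)=\lim_{t\downarrow0}t^{-1}(f-P_tf,g)$ we obtain
$$\begin{aligned}\mathcal E(u)-\int\phi|\nabla u|^2=\lim_{t\downarrow0}\frac1t\Big[&\frac12\iint\Big(1-\frac{\phi(z)+\phi(z')}2\Big)(u(z)-u(z'))^2\,dm_t\\&+\int\Big(1-\frac\phi2\Big)u^2\,(1-P_t1)\Big].\end{aligned}$$
The right side is nonnegative, and it does not increase when $u$ is replaced by $u^\#$. Letting $\phi\uparrow1_O$ gives $0\le Q(u^\#)\le Q(u)$.

For unbounded $u$, apply this to $u_n=(-n)\vee u\wedge n$. We have $u_n^\#=u^\#$, $\mathbf D(u_n)\uparrow\mathbf D(u)$, and $u_n\to u$ in $\mathcal F$ [FOT, Theorem 1.4.2]. ∎

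It follows that $Q(u)$ depends only on $\gamma u$, and that
$$\mathcal S_\delta(u)=Q(u)+\int_{S_\delta}(|\nabla u|^2+u^2).$$
Replacing $u$ by $u^\#$ in (1) shows that $B_\delta$ is Markovian.

## 3. Necessity in Theorem 1

**Proposition 5.** Suppose that layer forms $\mathcal E^n$, with widths tending to $0$, converge to $\mathcal E$. Then $\mathcal E$ is a barrier form, and $B^n_\delta(f)\to B_\delta(f)$ for all $\delta>0$ and $f\in L^2(\Gamma)$.

*Proof.* Take $u_n$ as in (M2) and apply (M1) to $u_n^\#$. This shows that $\mathcal E$ is Markovian. For $\phi\in C_c^\infty(O)$ and large $n$ we have $G_n(\phi-\Delta\phi)=\phi$. The same identity holds for $G$, so $\mathcal E$ is a barrier form.

Fix $g\in H$, and put $v_n=G_ng$ and $v=Gg$. Then $v_n\to v$ in $H$. For large $n$, the difference $h=v_n-v$ solves $\Delta h=h$ in $\{|y|>\delta/2\}$. Testing with $\chi(y)^2h$, for a cutoff $\chi$, gives $v_n\to v$ in $H^1(\{|y|>\delta\})$.

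Suppose $u_n\rightharpoonup u$ in $H$ with $\mathcal E^n(u_n)$ bounded. Then $u\in\mathcal F$, and $u_n\rightharpoonup u$ in $H^1(\{|y|>\delta\})$. Hence
$$\mathcal S^n_\delta(u_n,v_n)=(g,u_n)-\int_{|y|>\delta}(\nabla u_n\cdot\nabla v_n+u_nv_n)\longrightarrow\mathcal S_\delta(u,v). \tag{4}$$
In particular, $\mathcal S_\delta^n(v_n)\to\mathcal S_\delta(v)$. Use $v_n$ as a competitor in (1). Since $GH$ is dense in $\mathcal F$, we get $\limsup B^n_\delta(f)\le B_\delta(f)$.

For the opposite inequality, let $u_n\in H^1(S_\delta)$ be the minimizer for $B^n_\delta(f)$. Extend it by reflection across $y=\pm\delta$, cutting off within distance $\delta/2$. For large $n$,
$$\mathcal E^n_1(u_n)\le C_\delta\,\mathcal S^n_\delta(u_n)\le C_\delta\,\delta^{-1}\|f\|^2 .$$
Pass to a subsequence that realizes $\liminf B^n_\delta(f)$ and along which $u_n\rightharpoonup u$. By (4) and the inequality $\mathcal S^n_\delta(u_n-v_n)\ge0$,
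$$\liminf\mathcal S^n_\delta(u_n)\ge2\mathcal S_\delta(u,v)-\mathcal S_\delta(v).$$
Let $v\to u$ in $\mathcal F$. Since also $\gamma_\delta u_n\rightharpoonup\gamma_\delta u$, we conclude that $\liminf B^n_\delta(f)\ge B_\delta(f)$. ∎

The next proof adapts the sign-alternation argument of [CIM, IM].

**Proposition 6.** If $N=2$, then $B_\delta$ is planar for every layer form of width less than $\delta$.

*Proof.* Write $S=S_\delta$ and identify $\partial S$ with $\Gamma$. The minimizer $u_f\in H^1(S)$ satisfies
$$\int_S(A\nabla u_f\cdot\nabla v+u_fv)+\frac1\delta\int_{\partial S}u_fv=\frac1\delta\int_{\partial S}fv\qquad(v\in H^1(S)), \tag{5}$$
and $B_\delta(f,g)=\delta^{-1}(f-\gamma_\delta u_f,g)$.

Replacing $A$ by a mollification $A'$ changes $u_f$ in $H^1(S)$ by at most $C\|(A'-A)\nabla u_f\|$, which tends to $0$. So we may assume that $A$ and the test functions are smooth. Then $u_f$ is smooth on $\bar S$.

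*Claim.* Each component $U$ of $\{z\in\bar S:u_f(z)>0\}$ contains a point of $\partial S$ where $f>0$.

Indeed, $v=u_f1_U$ is locally Lipschitz on $\bar S$ with $\nabla v=1_U\nabla u_f$, so $v\in H^1(S)$. For this $v$, the left side of (5) is positive, and the claim follows. It also holds with both signs reversed.

We now prove (2) by induction on $k$, the empty determinant being $1$. Put
$$M_{ji}=(\gamma_\delta u_{\varphi_i},\psi_j)=-\delta B_\delta(\varphi_i,\psi_j).$$
By induction, all minors of $M$ of order $k-1$ are nonnegative. Suppose that $\det M<0$, and solve $(Mc)_j=(-1)^j$. Cramer's rule gives
$$(-1)^ic_i\le0\qquad(1\le i\le k). \tag{6}$$

Let $f=\sum c_i\varphi_i$. Since $(\gamma_\delta u_f,\psi_j)=(-1)^j$, some point of $J_j$ has $(-1)^ju_f>0$. By the claim, a path in $\{(-1)^ju_f>0\}$ joins this point to an interval $I_{i(j)}$ with
$$(-1)^jc_{i(j)}>0. \tag{7}$$

The paths for $j$ and $j+1$ are disjoint, and $i(j)\ne i(j+1)$. If $i(j)>i(j+1)$, their endpoints would interlace on the boundary of a large rectangle containing both paths. This is impossible for disjoint paths. Thus $j\mapsto i(j)$ is strictly increasing, so $i(j)=j$. Now (7) contradicts (6). ∎

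The inequalities (2) pass to the limit by Proposition 5 and polarization. This proves necessity in Theorem 1.

## 4. Sufficiency in Theorem 1

We approximate barrier forms by bounded interactions, these by finite networks, and networks by scalar layers. The strategy of successive Mosco approximations, with conducting wires carrying the nonlocal terms, follows [CS].

### 4.1 From barrier forms to bounded interactions

**Proposition 7.** For every barrier form $\mathcal E=\mathbf D+Q$, we have $\mathbf D+B_\delta\circ\gamma\to\mathcal E$ as $\delta\to0$. Moreover, $B_\delta(\gamma w)\to Q(w)$ for every $w\in\mathcal F$.

*Proof.* For $w\in\mathcal F$, take $u=w$ in (1). By (F2),
$$B_\delta(\gamma w)\le Q(w)+\int_{S_\delta}(2|\nabla w|^2+w^2)\longrightarrow Q(w).$$
So the constant sequence satisfies (M2).

For (M1), let $w_\delta\rightharpoonup w$ in $H$ along a sequence $\delta\to0$, with $\mathbf D(w_\delta)+B_\delta(\gamma w_\delta)$ bounded. Choose $u_\delta\in\mathcal F$ with
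$$Q(u_\delta)+\int_{S_\delta}|\nabla u_\delta|^2+\frac1\delta\|\gamma_\delta u_\delta-\gamma w_\delta\|^2\le B_\delta(\gamma w_\delta)+\delta .$$
For $0\le s\le\delta$, (F2) gives
$$\|\gamma_su_\delta-\gamma_sw_\delta\|\le\|\gamma_su_\delta-\gamma_\delta u_\delta\|+\|\gamma_\delta u_\delta-\gamma w_\delta\|+\|\gamma w_\delta-\gamma_sw_\delta\|\le C\sqrt\delta .$$
Hence $\int_{S_\delta}|u_\delta-w_\delta|^2\le C^2\delta^2$. Define
$$\tilde u_\delta=w_\delta+(1-|y|/\delta)_+\,(u_\delta-w_\delta).$$
These functions are bounded in $V$ and converge weakly to $w$ in $H$.

Since $\tilde u_\delta-u_\delta\in V_0$, we have $\tilde u_\delta\in\mathcal F$ and $Q(\tilde u_\delta)=Q(u_\delta)$. Thus $\tilde u_\delta$ is bounded in the Hilbert space $\mathcal F$. It follows that $w\in\mathcal F$ and $\tilde u_\delta\rightharpoonup w$ in $\mathcal F$.

The form $Q$ is nonnegative and continuous on $\mathcal F$. Therefore
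$$Q(w)\le\liminf Q(u_\delta)\le\liminf B_\delta(\gamma w_\delta).$$
Adding $\mathbf D(w)\le\liminf\mathbf D(w_\delta)$ proves (M1). Taking $w_\delta=w$ gives the last assertion. ∎

### 4.2 From bounded interactions to networks

A *network* consists of:

- disjoint closed cubes $E_1,\dots,E_M\subset\Gamma$ and a number $\mu>0$;
- a finite loopless graph with edge conductances $c_e>0$, whose vertices include *terminals* $1,\dots,M$;
- a set of nonterminal vertices of degree one, called *sinks*.

For $N=2$ we require the graph to embed in a closed disc, with the terminals on the boundary in the cyclic order of the $E_j$. The network defines the bounded form
$$\mathcal N(f)=\min\Big\{\mu\sum_j\int_{E_j}|f-p_j|^2+\sum_{e=vv'}c_e(p_v-p_{v'})^2\ :\ p=0\text{ at the sinks}\Big\}.$$

We use the following characterization of response matrices [CIM]; see also [CdV].

> **Theorem (Curtis–Ingerman–Morrow).** Let $(c_{ij})_{i\ne j}$, $1\le i,j\le M$, be symmetric. Suppose that $\det[c_{i_rj_s}]_{r,s\le k}\ge0$ whenever $i_1,\dots,i_k,j_k,\dots,j_1$ are distinct and in cyclic order. Then there is a finite resistor network in a disc, with boundary nodes $1,\dots,M$ in this order, whose minimal energy for boundary values $p$ is $\sum_{i<j}c_{ij}(p_i-p_j)^2$.

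Let $\mathcal C\subset V$ be the dense subspace of functions that are smooth and compactly supported on each closed half-space.

**Proposition 8.** Let $B$ be a bounded Markovian form on $L^2(\Gamma)$, planar if $N=2$. Then there are networks with $\mathbf D+\mathcal N_m\circ\gamma\to\mathbf D+B\circ\gamma$.

*Proof.* For $m\geq2$, divide $[-m,m]^d\times\{-,+\}$ into cubes of side $2^{-m}$. Shrink each cube about its centre by the factor $1-1/m$. Call the resulting closed cubes $E_j$, and call their union $F_m$. Multiplication by $1_{F_m}$ tends strongly to the identity on $L^2(\Gamma)$.

The form $p\mapsto B(\sum p_j1_{E_j})$ is Markovian on a finite set. It therefore equals
$$\sum_{i<j}c_{ij}(p_i-p_j)^2+\sum_j\kappa_jp_j^2,\qquad c_{ij}=-B(1_{E_i},1_{E_j})\ge0,\quad\kappa_j\ge0 .$$
For $N\ge3$, join $i$ and $j$ by an edge of conductance $c_{ij}$ whenever $c_{ij}>0$. For $N=2$, realize the first sum by the quoted theorem, which applies by (2).

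For each $j$ with $\kappa_j>0$, attach a separate sink to $j$ by an edge of conductance $\kappa_j$. This preserves embeddability in the disc. With $\mu=m$ we obtain
$$\mathcal N_m(f)=\min\big\{m\|1_{F_m}f-g\|^2+B(g):g\in\operatorname{span}\{1_{E_j}\}\big\}.$$

For (M1), let $w_m\rightharpoonup w$ with bounded energies. Then $w_m\rightharpoonup w$ in $V$. The minimizers $g_m$ satisfy $\|g_m-1_{F_m}\gamma w_m\|\to0$, so $g_m\rightharpoonup\gamma w$. Weak lower semicontinuity of $\mathbf D$ and $B$ gives (M1).

For (M2), let $w\in\mathcal C$. Let $g_m$ take on $E_j$ the value of $\gamma w$ at the centre of $E_j$. Then $m\|1_{F_m}\gamma w-g_m\|^2=O(m4^{-m})$ and $g_m\to\gamma w$. Hence $\limsup\mathcal N_m(\gamma w)\le B(\gamma w)$. ∎

### 4.3 From networks to scalar layers

A layer form has no killing term. We realize each sink as a conducting body of very large volume, which is possible because $S_\varepsilon$ has infinite volume.

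**Proposition 9.** For every network, $\mathbf D+\mathcal N\circ\gamma$ is a thin-layer limit with scalar conductivities.

*Proof.* Fix $\varepsilon=1/n$. We construct a layer of width $2\varepsilon$.

*Geometry.* Let $E_j'$ be the copy of $E_j$ in $\partial S_\varepsilon$. Let $C_j$ be the box between $E_j'$ and the copy of $E_j$ in $\partial S_{2\varepsilon}$.

Embed the graph in $\bar S_\varepsilon$ with polygonal edges, placing terminal $j$ at the centre of $E_j'$ and everything else in the interior. This is possible by hypothesis if $N=2$, and by general position if $N\ge3$.

Around each sink, choose a small closed cube that meets the drawing only in an end segment of that sink's edge. Choose equally many closed boxes of volume $1/\varepsilon$ in $S_\varepsilon$, with all cubes and boxes disjoint.

There is a compactly supported piecewise linear homeomorphism of $S_\varepsilon$ that carries the cubes onto the boxes. To obtain it, apply the disc theorem [RS, Ch. 3] to one pair at a time, in the connected complement of the others. That theorem says that two PL $N$-balls in the interior of a connected $N$-manifold are ambient isotopic. Replace the drawing by its image.

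On each edge $e$, choose a short straight piece outside the large boxes. Surround it by a thin open box $W_e$ that has this piece as its axis. Removing these pieces splits the drawing into disjoint stars, one for each vertex. Thicken each star slightly, adding the large box at a sink and a thin plate along $E_j'$ at terminal $j$.

This gives sets $K_v\subset S_\varepsilon$, each a connected finite union of open boxes, with the following properties.

- The $\bar K_v$ are disjoint. The $\bar W_e$ are disjoint and lie in $S_\varepsilon$.
- For $e=vv'$, the box $\bar W_e$ meets $\bigcup\bar K_{v''}$ exactly in its two end faces. These are faces of boxes of $K_v$ and $K_{v'}$ respectively.
- $\bar K_j\cap\partial S_\varepsilon=E_j'$, which is a face of a box of $K_j$. No other $\bar K_v$ meets $\partial S_\varepsilon$.
- $|K_v|\ge1/\varepsilon$ for every sink $v$. The other $K_v$ and the $W_e$ have total volume at most $\varepsilon$.

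Set $\sigma=1$ outside $S_{2\varepsilon}$. Inside $S_{2\varepsilon}$, set
$$\sigma=\begin{cases}\mu\varepsilon&\text{on }C_j,\\ c_e\cdot\text{length}(W_e)/\text{cross-section}(W_e)&\text{on }W_e,\\ \Lambda&\text{on }K_v,\\ 1/\Lambda&\text{elsewhere.}\end{cases}$$
The number $\Lambda=\Lambda_n$ is chosen after the geometry, subject to two lower bounds given below. Write $\mathcal E^n$ for the resulting layer form.

*Proof of (M1).* For $u\in H^1(\mathbb R^N)$, let $p_v$ be its mean over $K_v$, and let $\bar u_F$ be its mean over a face $F$. We have $\int_{K_v}|\nabla u|^2\le\mathcal E^n(u)/\Lambda$. By the Poincaré and trace inequalities, for $\Lambda$ large enough and all $u$,
$$|\bar u_F-p_v|^2\le\varepsilon\,\mathcal E^n(u),\qquad \int_{E_j}|\gamma_\varepsilon u-p_j|^2\le\varepsilon\,\mathcal E^n(u).$$
Here $F$ is any end face of a box $W_e$ attached to $K_v$. At a sink we also have $p_v^2\le\varepsilon\|u\|^2$.

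By Cauchy–Schwarz, the energy in a box $W_e$ with end faces $F,F'$ is at least $c_e(\bar u_F-\bar u_{F'})^2$. Likewise, the energy in $C_j$ is at least $\mu\int_{E_j}|\gamma_{2\varepsilon}u-\gamma_\varepsilon u|^2$.

Use $p$, reset to zero at the sinks, as a competitor for $\mathcal N$. The triangle inequality gives
$$\mathcal N(\gamma_{2\varepsilon}u)^{1/2}\le\Big(\int_{S_{2\varepsilon}}\sigma|\nabla u|^2\Big)^{1/2}+C\big(\varepsilon\,\mathcal E^n_1(u)\big)^{1/2},$$
where $C$ depends only on the network. Now (M1) follows from (F3) and the weak lower semicontinuity of $\mathbf D$ and $\mathcal N$.

*Proof of (M2).* Let $w\in\mathcal C$, and fix a minimizer $p$ for $\mathcal N(\gamma w)$. Define $u_n=\tau^*_{2\varepsilon}w$ on $\{|y|\ge2\varepsilon\}$ and $u_n=p_v$ on $\bar K_v$. Interpolate affinely along the axis of each $\bar W_e$, and affinely in $y$ on each $\bar C_j$.

This function is continuous on a finite union of closed convex polyhedra and Lipschitz on each of them. It has compact support $L$. It is therefore Lipschitz, and it is bounded uniformly in $n$. Since it vanishes on the sink bodies, $|L\cap S_{2\varepsilon}|=O(\varepsilon)$.

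Extend it to a Lipschitz function on $\mathbb R^N$ with the same supremum norm. Multiply by a cutoff that equals $1$ on $L$ and is supported in a sufficiently small neighbourhood of $L$. The prescribed values are unchanged, and now $\int_{S_{2\varepsilon}}u_n^2=O(\varepsilon)$. Thus $u_n\to w$ in $H$. Direct computation gives
$$\mathcal E^n(u_n)\le\mathbf D(w)+\mathcal N(\gamma w)+\mu\varepsilon^2\|\nabla_x\gamma w\|^2+\Lambda^{-1}\int|\nabla u_n|^2 .$$

The function $u_n$ does not depend on $\Lambda$. Fix a sequence $w_1,w_2,\dots$ in $\mathcal C$ that is dense in $V$. Take $\Lambda_n$ so large that the last term is at most $1/n$ for each of $w_1,\dots,w_n$. This proves (M2). ∎

**Proof of Theorem 1.** Necessity was proved in Section 3. Conversely, let $\mathcal E$ be a barrier form, and if $N=2$ assume that $B_\delta$ is planar along a sequence $\delta\to0$. The set of scalar thin-layer limits is closed by (F1). By Propositions 8 and 9, it contains $\mathbf D+B_\delta\circ\gamma$ along such a sequence. By Proposition 7, it contains $\mathcal E$. ∎

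**Proof of Corollary 2.** Sufficiency follows from Propositions 8 and 9. Conversely, let $N=2$ and suppose that $\mathbf D+B\circ\gamma$ is a thin-layer limit. Then its responses $B_\delta$ are planar. By Proposition 7 and polarization, $B_\delta(\varphi,\psi)\to B(\varphi,\psi)$ for smooth compactly supported $\varphi,\psi$. So $B$ is planar. ∎

## 5. Proof of Theorem 3

We use Krein's theorem; see [KW] and [KM, Theorem 3.1 and the appendix].

> **Theorem (Krein).** A string is a locally finite measure $m$ on $[0,R)$, where $0<R\le\infty$. Let $\alpha,\beta$ solve $f''=\lambda f\,m$, with $(f(0),f'(0-))$ equal to $(1,0)$ and $(0,1)$ respectively. The map sending a string to the function $\lambda\mapsto\lim_{r\uparrow R}\alpha(r)/\beta(r)$ is a bijection onto the complete Bernstein functions.

Let $\theta:(0,\infty)\to[0,1]$ be measurable and not a.e. equal to $1$. The curve
$$t\mapsto\Big(\int_0^t(1-\theta),\ \int_0^t\theta\Big)$$
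is the completed graph of the distribution function of a string. A vertical ray is appended when the length and the mass are both finite. This is a bijection between such $\theta$ and strings, and (3) is the string equation along the curve.

Thus $\theta\mapsto\Psi_\theta$ is a bijection onto the complete Bernstein functions together with the constant $\infty$. The latter corresponds to $\theta\equiv1$. The parameter $t$ is the usual trace normalization of canonical systems.

**Step 1: continuity of $\omega\mapsto Q_\omega$.** In (3), put
$$s=\alpha+\beta+\eta+\zeta,\qquad \rho_\theta=\frac{\beta+\zeta}{s}.$$
We have $\alpha,\zeta\ge1$, $\beta,\eta\ge0$ and $\alpha\zeta-\beta\eta=1$. Differentiation gives
$$\dot s\ge1-\theta+\lambda\theta\ge\min(1,\lambda),\qquad \dot\rho_\theta=\frac{1-\theta-\lambda\theta}{s^2}.$$
Hence $|\dot\rho_\theta|\le\dot s/s^2$. So $\rho_\theta(\infty)$ exists, and
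$$|\rho_\theta(t')-\rho_\theta(t)|\le\frac1{s(t)}\le\frac1{t\min(1,\lambda)}\qquad(0<t\le t'\le\infty). \tag{8}$$

We claim that the resolvent of the form $q_\omega(\lambda;\cdot)$ on $\mathbb C^2$ is
$$Z_\omega(\lambda)=\begin{pmatrix}\rho_{\theta^-}(T)&1/s(T)\\ 1/s(T)&\rho_{\theta^+}(T)\end{pmatrix},\qquad 1/s(\infty):=0 . \tag{9}$$

Suppose first that $T<\infty$. Reversing $\theta$ replaces $\Phi(T)$ by $J\Phi(T)^{-1}J$, where $J=\operatorname{diag}(1,-1)$. This exchanges $\alpha$ and $\zeta$, so $\rho_{\theta^+}(T)=(\alpha+\beta)/s$. If $\beta>0$, then (9) follows by inverting a $2\times2$ matrix, using
$$(\alpha+\beta)(\beta+\zeta)-1=\beta s. \tag{10}$$
If $\beta=0$, all entries of both matrices equal $1/(2+\lambda T)$.

For $T=\infty$ we need $\rho_\theta(\infty)=1/(1+\Psi_\theta)$. This is immediate for $\theta\equiv1$. Otherwise $\beta$ is eventually positive, $\beta+\zeta\to\infty$ by (3), and
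$$\frac1{\rho_\theta}-1=\frac\alpha\beta-\frac1{\beta(\beta+\zeta)}\longrightarrow\Psi_\theta .$$
This proves (9).

If $\theta_n\to\theta$ weak\*, then $\Phi_n\to\Phi$ locally uniformly in $t$. This follows from the Arzelà–Ascoli theorem and uniqueness for the integral form of (3). Together with (8), it shows that $\omega_n\to\omega$ implies $Z_{\omega_n}(\lambda)\to Z_\omega(\lambda)$ for each $\lambda>0$. By (8), $Z_\omega$ is also continuous in $\lambda$.

The form $Q_\omega$ is closed on $L^2(\Gamma)$ by Fatou's lemma. Its resolvent is the Fourier multiplier $Z_\omega(|\xi|^2)$, and $0\le Z_\omega\le I$. Dominated convergence and (F1) now give
$$\omega_n\to\omega\quad\Longrightarrow\quad Q_{\omega_n}\to Q_\omega\ \text{ on }L^2(\Gamma). \tag{11}$$

**Step 2: convergence of the layers.** Fix a stratified layer and $\xi\ne0$, and put $\lambda=|\xi|^2$. Consider the minimizer of
$$\int_{-\varepsilon}^\varepsilon\big(b|U'|^2+\lambda a|U|^2\big)\,dy\qquad\text{subject to } U(\pm\varepsilon)=v^\pm .$$
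It solves $(bU')'=\lambda aU$. In the variable $t$, the vector $(U,bU')$ solves the system in (3). Therefore
$$bU'(-\varepsilon)=\frac{v^+-\alpha v^-}\beta,\qquad bU'(\varepsilon)=\frac{\zeta v^+-v^-}\beta .$$
Integration by parts shows that the minimum is $q_{\omega(A)}(\lambda;v)$. The maximum principle gives $|U|\le|v^-|+|v^+|$.

By Plancherel's theorem, every $u\in H^1(S_\varepsilon)$ satisfies
$$\int_{S_\varepsilon}A\nabla u\cdot\nabla u\ge Q_{\omega(A)}(\gamma_\varepsilon u). \tag{12}$$
If $f\in L^2(\Gamma)$ and $\hat f$ has compact support, the minimizers define a function $u\in H^1(S_\varepsilon)$ with trace $f$. This function attains equality in (12) and satisfies $\int_{S_\varepsilon}u^2\le4\varepsilon\|f\|^2$.

Now suppose that $\omega_n=\omega(A_n)\to\omega$. Condition (M1) follows from (F3), (11) and (12).

For (M2), it suffices to treat $w$ with $\mathcal E_\omega(w)<\infty$ whose Fourier transform in $x$ is supported in a ball. Such functions are dense in the domain. By (11), there are $f_n\to\gamma w$ with $\limsup Q_{\omega_n}(f_n)\le Q_\omega(\gamma w)$. Restricting $\hat f_n$ to the same ball preserves both properties. Put
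$$w_n=w+e^{-|y|}(f_n-\gamma w)^\pm(x)\qquad\text{for }\pm y>0 .$$
Then $w_n\to w$ in $V$ and $\gamma w_n=f_n$.

Let $u_n$ equal $\tau_{\varepsilon_n}^*w_n$ outside $S_{\varepsilon_n}$, and the minimizer with trace $f_n$ inside. Then $u_n\to w$ in $H$ and $\mathcal E^{A_n}(u_n)=\mathbf D(w_n)+Q_{\omega_n}(f_n)$. This proves that $\mathcal E^{A_n}\to\mathcal E_\omega$.

**Step 3: injectivity.** The form $\mathcal E_\omega$ determines $Q_\omega(f)$ when $\hat f$ has compact support. By monotone convergence it determines $Q_\omega$, and hence $Z_\omega$. The off-diagonal entry of $Z_\omega$ vanishes exactly when $T=\infty$.

If $T=\infty$, the diagonal entries determine $\Psi_{\theta^\pm}$. Krein's theorem then determines $\theta^\pm$.

If $T<\infty$, the matrix $Z_\omega$ determines $s$, $\alpha+\beta$ and $\beta+\zeta$. By (10) it determines $\beta$, and hence all of $\Phi(T)$. As $\lambda\to0$,
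$$\beta+\eta/\lambda\longrightarrow\int_0^T(1-\theta^-)+\int_0^T\theta^-=T,$$
so $T$ is determined. Finally, extend $\theta^-$ by the value $1$ on $(T,\infty)$. The function $\Psi$ of this extension is $\alpha(T)/\beta(T)$. So Krein's theorem determines $\theta^-$.

**Step 4: necessity.** Suppose that $\mathcal E^{A_n}\to\mathcal E$. By Step 2, every cluster point $\omega$ of $\omega(A_n)$ satisfies $\mathcal E_\omega=\mathcal E$. By Step 3 there is only one cluster point. Since $\mathfrak P$ is compact, $\omega(A_n)$ converges.

**Step 5: every profile occurs.** Profiles with $0<T<\infty$ are dense in $\mathfrak P$. For $T=0$ this is clear. For $T=\infty$, concatenate $\theta^-|_{(0,n)}$ with the reversal of $\theta^+|_{(0,n)}$.

For fixed finite $T$, the $\{0,1\}$-valued functions are weak\* dense among the $[0,1]$-valued ones. Given such a function, replace its values $0,1$ by $h,1-h$, and call the result $\theta$. The scalar layer
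$$a=b=\sqrt{\theta/(1-\theta)},\qquad dy=\sqrt{h(1-h)}\,dt,$$
has profile $(T,\theta,\theta(T-\cdot))$. Its thickness is $T\sqrt{h(1-h)}$, which tends to $0$ as $h\to0$. A diagonal argument completes the proof. ∎

## References

- [CdV] Y. Colin de Verdière, Réseaux électriques planaires I, *Comment. Math. Helv.* 69 (1994).
- [CIM] E. B. Curtis, D. Ingerman, J. A. Morrow, Circular planar graphs and resistor networks, *Linear Algebra Appl.* 283 (1998).
- [CS] M. Camar-Eddine, P. Seppecher, Closure of the set of diffusion functionals with respect to the Mosco-convergence, *Math. Models Methods Appl. Sci.* 12 (2002).
- [EK] P. Exner, A. Khrabustovskyi, A geometric approximation of non-local interface and boundary conditions, arXiv:2505.19016.
- [Fo] S. Fomin, Loop-erased walks and total positivity, *Trans. Amer. Math. Soc.* 353 (2001).
- [FOT] M. Fukushima, Y. Oshima, M. Takeda, *Dirichlet Forms and Symmetric Markov Processes*, 2nd ed., de Gruyter, 2011.
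- [Ge] X. Geng, Effective boundary conditions arising from the heat equation with three-dimensional interior inclusion, arXiv:2202.01399.
- [IM] D. Ingerman, J. A. Morrow, On a characterization of the kernel of the Dirichlet-to-Neumann map for a planar region, *SIAM J. Math. Anal.* 29 (1998).
- [KM] M. Kwaśnicki, J. Mucha, Extension technique for complete Bernstein functions of the Laplace operator, arXiv:1707.02475.
- [KW] S. Kotani, S. Watanabe, Krein's spectral theory of strings and generalized diffusion processes, Lecture Notes in Math. 923, Springer, 1982.
- [Le] A. Lejay, The snapping out Brownian motion, *Ann. Appl. Probab.* 26 (2016).
- [LS1] L. Li, W. Sun, On stiff problems via Dirichlet forms, arXiv:1804.02634.
- [LS2] L. Li, W. Sun, On a stiff problem in two-dimensional space, arXiv:2107.08242.
- [LW] H. Li, X. Wang, Effective boundary conditions for the heat equation with interior inclusion, *Commun. Math. Res.* 36 (2020), 272–295.
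- [Mo] U. Mosco, Composite media and asymptotic Dirichlet forms, *J. Funct. Anal.* 123 (1994).
- [RS] C. P. Rourke, B. J. Sanderson, *Introduction to Piecewise-Linear Topology*, Springer, 1972.
- [SP] E. Sanchez-Palencia, *Non-Homogeneous Media and Vibration Theory*, Springer, 1980.
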